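# The Matrix Nonlinear Schrödinger Equation with Large Data: Sharpness of the Strauss Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study solutions of arbitrary size of defocusing matrix nonlinear Schrödinger equations of order $\alpha>2$, on the half-line with a potential and a general selfadjoint boundary condition, and on the line. We prove that the Strauss exponent $\alpha_S=(1+\sqrt{17})/2$ is the exact threshold for decay at the linear rate. For each $2<\alpha<\alpha_S$ we construct a defocusing Hamiltonian system of three equations with a regular, localized solution that decays only like $t^{-1/\alpha}$ and has an unbounded final state. Such a solution exists for every boundary condition and every rapidly decaying potential. In the positive direction we treat nonnegative potentials that need not be repulsive. All solutions of finite variance scatter in $L^2$ when $\alpha>2$. For $\alpha\ge\alpha_S$ they decay like $t^{-1/2}$, under conditions that always hold on the line.

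## 1 Introduction

We consider the problem
$$i\partial_tu=-\partial_x^2u+V(x)u+N(u),\qquad t\in\mathbb R,\ x>0,\tag{1.1}$$
$$u(0,x)=u_0(x),\qquad -B^\dagger u(t,0)+A^\dagger\partial_xu(t,0)=0.\tag{1.2}$$
Here $u$ takes values in $\mathbb C^n$, $V(x)$ is a selfadjoint matrix, and $N$ is a nonlinearity of size $|u|^{\alpha+1}$. The matrices $A,B$ satisfy $B^\dagger A=A^\dagger B$ and $A^\dagger A+B^\dagger B>0$, which gives the general selfadjoint boundary condition [1]. The setting includes star graphs and the line with a point interaction.

Naumkin and Weder [15] studied small localized solutions for all $\alpha>2$, with generic or exceptional potentials, under a commutation condition on the nonlinearity. They proved that these solutions decay like $t^{-1/2}$ and have final states in $H^1$. Earlier scalar results are in [20, 7]. For the borderline power $\alpha=2$ with exceptional potentials see [6, 16]. We ask whether smallness can be dropped when the nonlinearity is defocusing.

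For the scalar equation on the line with $V=0$, the pseudoconformal law of Ginibre and Velo [8] gives a partial answer. All solutions of finite variance scatter in $L^2$ when $\alpha>2$ (Tsutsumi and Yajima [19]), and also in $H^1$ (Burq, Georgiev, Tzvetkov and Visciglia [3]). The classical theory gives weighted scattering and the rate $t^{-1/2}$ only for
$$\alpha\ge\alpha_S:=\tfrac12(1+\sqrt{17})\approx2.56.$$
This is due to Tsutsumi [18], and to Cazenave and Weissler [5] at the endpoint; see also [4, Chapter 7]. Small solutions show no change of behaviour at $\alpha_S$, so one may suspect that this exponent is an artifact of the method. We show that for systems it is the true threshold.

With a potential or a vertex, the published large data results that we know concern mass supercritical powers. They assume that the interaction is repulsive [2, 9, 12] or traps only unstably [13]. Hong [10] asked whether repulsivity is necessary. Our positive results do not use it.

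### 1.1 Main results

#### 1.1.1 Notation

We write $\|\cdot\|$ for the norm of $L^2(\mathbb R^+)$, and $L^p_m=\langle x\rangle^{-m}L^p$. Inner products are antilinear in the first variable. Let $\mathcal K=\operatorname{Ran}A$, and let $\Lambda$ be the selfadjoint operator on $\mathcal K$ with $\langle Ac,\Lambda Ac\rangle=\langle Ac,Bc\rangle$. The linear Hamiltonian $H$ is defined by the form
$$q(f)=\|f'\|^2+\int\langle f,Vf\rangle+\langle f(0),\Lambda f(0)\rangle\quad\text{on}\quad H^1_{A,B}=\{f\in H^1:f(0)\in\mathcal K\}.$$
It is *generic* if no nonzero bounded solution of $f''=Vf$ satisfies the boundary condition. We set
$$\sigma=1-\tfrac2\alpha,\qquad\beta=\alpha-2=\sigma\alpha,\qquad\Gamma=1+\tfrac\alpha2,\qquad\mu=2\Gamma\sigma=2\sigma+\beta.$$
For $\alpha>2$, **$\alpha<\alpha_S$ if and only if $\mu<1$**. In that case $\sigma<1/4$.

The symbol $S^r$ stands for a smooth function of large $\xi>0$ whose $l$-th derivative is $O(\xi^{r-l})$ for every $l$.

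For $t>0$ define $v$ by
$$u(t,x)=t^{-1/2}e^{ix^2/4t}v(t,x/t).\tag{1.3}$$
Then $\|v\|=\|u\|$ and $\|(x+2it\partial_x)u\|=2\|\partial_yv\|$, and (1.1) becomes
$$i\partial_tv+t^{-2}\partial_y^2v=V(ty)v+t^{-\alpha/2}N(v).\tag{1.4}$$
We say that $u$ *scatters*, with *final state* $W$, if $v(t)\to W$ in $L^2$ as $t\to+\infty$. Equivalently, $u$ is asymptotic in $L^2$ to a free wave. The final state of [15] is $\sqrt{2i}\,W(2k)$. Negative times are handled by complex conjugation.

#### 1.1.2 Statement of the results

**Definition 1.1.** A function $G\in C^3(\mathbb C^n;\mathbb R)$ is *defocusing* if $G(z)>0$ for $z\ne0$ and $G(\lambda z)=|\lambda|^{\alpha+2}G(z)$ for all $\lambda\in\mathbb C$. We then take $N=\partial G/\partial\bar z$.

For instance, $G=|z|^{\alpha+2}/\Gamma$ gives $N=|z|^\alpha z$.

**Theorem 1.2.** *Let $2<\alpha<\alpha_S$. There is a defocusing function $G_3$ on $\mathbb C^3$, smooth away from the origin, with the following property. Let $n\ge3$ and $G(z,z')=G_3(z)+G'(z')$, where $G'$ is any defocusing function on $\mathbb C^{n-3}$. Let the boundary condition be arbitrary, and let $V$ be selfadjoint with $\langle x\rangle^mV$ bounded for all $m$. Then for some $u_0\in D[H]\cap L^2_2$ the solution of (1.1), (1.2) satisfies, as $t\to+\infty$,*
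$$t^{1/\alpha}\|u(t)\|_{L^\infty}\to c_1>0,\qquad t^{\frac1\alpha-\frac34}\|(x+2it\partial_x)u(t)\|\to c_2>0.$$
*This solution scatters, and $|W(y)|=c_3|y-4|^{-\sigma}$ near $y=4$, with $c_3>0$. In particular $W\notin L^\infty$ and $W\notin H^1$.*

For the positive results, components that are coupled by the nonlinearity must see the same potential.

**Assumption 1.3.** We have $\mathbb C^n=\bigoplus_j\mathbb C^{n_j}$, $G(z)=\sum_jG_j(z_j)$ and $V=\bigoplus_jV_jI$. Each $G_j$ is defocusing, and $0\le V_j\in L^1_3$. The operator $H$ has no negative eigenvalues.

**Theorem 1.4.** *Let $\alpha>2$ and let Assumption 1.3 hold. For every $u_0\in H^1_{A,B}\cap L^2_1$ the solution scatters.*

**Theorem 1.5.** *Let $\alpha\ge\alpha_S$ and let Assumption 1.3 hold, with $\Lambda\ge0$ and $N(\mathcal K)\subset\mathcal K$. Suppose either that $H$ is generic, or that $V=0$ and $\Lambda=0$. Then for every $u_0\in H^1_{A,B}\cap L^2_1$,*
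$$\sup_{t\ge0}\Big(\|(x+2it\partial_x)u(t)\|+\langle t\rangle^{1/2}\|u(t)\|_{L^\infty}\Big)<\infty.$$
*Moreover $W\in H^1$, and $v(t)\to W$ uniformly.*

**Remark 1.6.** The function $G_3$ is constructed for the purpose, and it depends on one relative phase. Theorem 1.2 says nothing about a single equation. It does show that no argument valid for all defocusing systems can go below $\alpha_S$.

The nonlinearities in [15] are matrices depending only on the moduli of the components. Ours is a restriction of one of them. Indeed, $N(z)=\mathcal M z$ with
$$\mathcal M=|z|^{-2}(Nz^\dagger+zN^\dagger)-\Gamma G_3|z|^{-4}zz^\dagger .$$
This matrix is a function of $zz^\dagger$, hence of the moduli of nine linear forms in $z$. So for $V=0$ and the Dirichlet condition, our system is an invariant subsystem of a $9\times9$ system covered by [15]. The smallness hypothesis there is therefore essential, even on a defocusing subsystem.

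#### 1.1.3 The equation on the line

As in [1, 15], the map $u\mapsto(u(x),u(-x))$ turns a system on the line into a system with two blocks on the half-line. For it, $\mathcal K=\{(c,c)\}$ is invariant under $N$, and $\Lambda=0$. If $0\le V\not\equiv0$ is scalar, then $H$ is generic (see Appendix A). The three theorems give the following.

**Corollary 1.7.** *Let $\alpha>2$. Let $V\ge0$ be a scalar potential on $\mathbb R$, possibly zero, with $\langle x\rangle^mV$ bounded for all $m$. Consider (1.1) on the line, with $G$ defocusing and $u_0\in H^1\cap L^2_1$. Every solution scatters. The bound $\|u(t)\|_{L^\infty}=O(t^{-1/2})$ holds for all $n$, $G$ and $u_0$ if and only if $\alpha\ge\alpha_S$.*

#### 1.1.4 Comments on the proof

The solution in Theorem 1.2 converges, near the ray $x=4t$, to a self-similar solution of width $\sqrt t$. The profile equation has oscillatory solutions whose tails are incompatible with finite variance. The difficulty is to find a profile without such a tail.

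We first choose the densities of mass, momentum and energy, and afterwards find a nonlinearity for which they come from a solution. This strategy is due to Tao [17], who used it for blow-up of energy supercritical defocusing systems in dimension at least three. Here it leads to two differential inequalities for a pair of convex functions. An explicit function solves the momentum balance. A large difference between two frequencies lets energy be transported at negligible kinetic cost. The remaining energy defect can be absorbed far away when $\mu<1$. The self-similar solution has infinite mass, so we truncate it and solve backward from $t=\infty$, in the manner of Merle [14].

Theorems 1.4 and 1.5 rest on a pseudoconformal inequality whose weight is built from the zero energy Jost solution. It comes from the classical factorization of $H$ into first order operators; for another use of this factorization in virial estimates see [11]. The remaining steps adapt [19] and [18, 5].

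### 1.2 Outline of the paper

Section 2 deduces Theorem 1.2 from the existence of a profile, Lemma 2.2. Section 3 contains auxiliary results, and Section 4 proves Lemma 2.2. Section 5 proves Theorems 1.4 and 1.5, using the linear estimate of Appendix A. In Sections 2.2, 3 and 4 we assume $2<\alpha<\alpha_S$.

## 2 Proof of Theorem 1.2

### 2.1 Global solutions

**Lemma 2.1.** *Let $V\in L^1$ be selfadjoint and let $G$ be defocusing. For $u_0\in H^1_{A,B}$ there is a unique solution $u\in C(\mathbb R;H^1_{A,B})$. It conserves $\|u\|$ and $\mathcal E=q(u)+\int G(u)$. If $u_0\in L^2_1$, then $u\in C(\mathbb R;L^2_1)$. If $V$ is bounded and $u_0\in D[H]\cap L^2_2$, then $u\in C(\mathbb R;D[H]\cap L^2_2)\cap C^1(\mathbb R;L^2)$.*

*Proof.* Cut $G$ off at $|z|\sim K$. The nonlinearity becomes globally Lipschitz on $L^2$. By [4, Theorem 3.3.1] there is a unique global solution, it conserves mass and energy, and it lies in $C(D[H])\cap C^1(L^2)$ if $u_0\in D[H]$. The conservation laws bound $\|u\|_{L^\infty}$ independently of $K$, so the cutoff is inactive for large $K$.

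Gronwall's inequality gives uniqueness, and continuous dependence in $L^2$ for data bounded in $H^1$. If $i\partial_tw=Hw+f$ and $\zeta$ is a real Lipschitz weight, then
$$\big|\partial_t\|\zeta w\|\big|\le2\|\zeta'w'\|+\|\zeta f\|.\quad\text{Also,}\quad\|xw'\|^2\le\|x^2w\|\,\|w''\|+\|w\|^2.\tag{2.1}$$
Using these with truncations of $x$ and $x^2$ gives the weighted statements. ∎

### 2.2 Truncation of a self-similar solution

The core of the paper is the following lemma, proved in Section 4.

**Lemma 2.2.** *There are a defocusing $G_3$, smooth on $\mathbb C^3\setminus\{0\}$, a real diagonal matrix $\Omega$ with $G_3(e^{i\tau\Omega}z)=G_3(z)$ for all real $\tau$, and a smooth $U:\mathbb R\to\mathbb C^3\setminus\{0\}$ such that*
$$\mathcal LU:=U''+\tfrac i2(\xi U'+\sigma U)+\Omega U=N(U),\tag{2.2}$$
$$U(\pm\xi)=\xi^{-\sigma}e^{2i\Omega\log\xi}\big(w_\pm+S^{-\beta}\big),\qquad|w_+|=|w_-|>0.\tag{2.3}$$

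*Proof of Theorem 1.2.* We identify $\mathbb C^3$ with $\mathbb C^3\times\{0\}\subset\mathbb C^n$. By (2.2),
$$v_*(t,y)=t^{\sigma/2}e^{-i\Omega\log t}\,U\big(t^{1/2}(y-4)\big)$$
solves (1.4) with $V=0$. Put $W_*(4\pm\eta)=\eta^{-\sigma}e^{2i\Omega\log\eta}w_\pm$ for $\eta>0$. By (2.3), on compact sets not containing $y=4$,
$$\partial_t^r\partial_y^l(v_*-W_*)=O(t^{-\beta/2-r}).$$

*Step 1. An approximate solution.* Let $d(y)=3-|y-4|$. Choose a smooth $\varphi$ that is positive exactly where $d>0$ and zero elsewhere, equals $1$ for $d\ge1$, and equals $e^{-1/d}$ for small $d>0$. Set $W=\varphi W_*$. In the region $|y-4|\ge\frac12$, $d\ge t^{-1/8}$ define
$$W_0=W,\qquad W_{j+1}(t)=W-i\int_t^\infty\big(\tau^{-2}\partial_y^2W_j-\tau^{-\alpha/2}N(W_j)\big)\,d\tau.$$
In this region $|\partial_y^lW|\le C_ld^{-2l}|W|$ and $t^{-1}d^{-4}\le t^{-\beta/2}$. On $\mathbb C^3\setminus\{0\}$ the function $N$ is smooth and homogeneous. Induction gives, for $t$ large depending on $j$, that $|W_j-W|\le|W|/2$ and
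$$|\partial_t^r\partial_y^l(W_{j+1}-W_j)|\le Ct^{-(j+1)\beta/2-r}d^{-2l}|W|.\tag{2.4}$$
For $\frac12\le|y-4|\le2$, the function $v_*$ is a fixed point of the recursion. The same induction shows that $v_*-W_j$ obeys (2.4) there.

Let $\zeta_1(y)$ be smooth, equal to $1$ for $|y-4|\le1$ and to $0$ for $|y-4|\ge2$. Let $\zeta_2$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set
$$\tilde v=\zeta_1v_*+(1-\zeta_1)\,\zeta_2(t^{1/8}d)\,W_j,$$
and define $\tilde u$ from $\tilde v$ by (1.3). Then $\tilde u$ is smooth and supported in $t\le x\le7t$. For $t$ large depending on $j$,
$$|\tilde u|\le C_0t^{-1/\alpha},\qquad|\partial_t\tilde u|\le C,$$
where $C_0$ **does not depend on $j$**.

Let $E=i\partial_t\tilde u-H\tilde u-N(\tilde u)$. The residual of $W_j$ in (1.4) with $V=0$ is $i\partial_t(W_j-W_{j+1})$. The terms produced by $\zeta_1$ are controlled by $v_*-W_j$. Those produced by $\zeta_2$ or by $V$ decay faster than any power of $t$. Hence, given $M$, we can choose $j$ so that
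$$\|E(t)\|_{L^2_2}+\|\partial_tE(t)\|\le Ct^{-M-1}.$$

*Step 2. An exact solution.* Let $C_1$ be such that $|dN(z)|\le C_1/t$ whenever $|z|\le(C_0+1)t^{-1/\alpha}$. Fix $M=C_1+8$, and then $j$.

Let $u_m$ be the solution with $u_m(m)=\tilde u(m)$, and let $w=u_m-\tilde u$. Consider an interval $[t_1,m]$ on which $\|w\|_{L^\infty}\le t^{-1/\alpha}$. There $i\partial_tw=Hw+f$, where $f=N(u_m)-N(\tilde u)-E$ satisfies
$$|f|\le C_1t^{-1}|w|+|E|,\qquad|\partial_tf|\le C_1t^{-1}|\partial_tw|+C|w|+|\partial_tE|.$$
Also $w(m)=0$ and $\partial_tw(m)=iE(m)$. Gronwall's inequality, backward from $t=m$, gives $\|w\|\le Ct^{-M}$ and then $\|\partial_tw\|\le Ct^{1-M}$. The equation now gives $\|w\|_{H^2}\le Ct^{1-M}$. By (2.1),
$$\big|\partial_t\|x^2w\|\big|\le(C_1+4)t^{-1}\|x^2w\|+Ct^{2-M}.$$
Therefore
$$\|w(t)\|_{H^2}+\|w(t)\|_{L^2_2}\le Ct^{3-M}.\tag{2.5}$$
The constants do not depend on $m$. By continuity, (2.5) holds on $[t_0,m]$ for some $t_0$ independent of $m$.

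A subsequence of $u_m(t_0)$ converges in $L^2$ to an element of $D[H]\cap L^2_2$. Let $u$ be the solution with this value at $t_0$. By Lemma 2.1, $u(0)\in D[H]\cap L^2_2$, and $u-\tilde u$ satisfies (2.5) for all $t\ge t_0$.

*Step 3. Conclusion.* On $|y-4|\le1$ we have $\tilde v=v_*$. Elsewhere $\tilde v$ and $\partial_y\tilde v$ are bounded. This gives the two limits, with $c_1=\max|U|$ and $c_2=2\|U'\|_{L^2(\mathbb R)}$. Finally $|\tilde v|\le C|y-4|^{-\sigma}$, so $\tilde v\to W$ in $L^2$ by dominated convergence. ∎

## 3 Auxiliary results

### 3.1 Admissible pairs

For a real function $\psi(\xi)$ with $\psi''>0$ define
$$R=\psi'',\qquad F=\tfrac14\big((2-2\sigma)\psi-\xi\psi'\big),\qquad T=\tfrac12R''-\tfrac12\xi F'-\sigma F,\qquad\kappa=\frac{F'^2+R'^2/4}{R}.$$
We write $F[\psi]$, $\kappa[\psi]$ and so on when the function must be specified. Note that
$$4F''+\xi R'+2\sigma R=0,\tag{3.1}$$
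and that $F[\xi^{2-2\sigma}]=0$ and $F[\xi^{-r}]=c_r\xi^{-r}$, where $c_r=\frac14(2-2\sigma+r)$.

Let $\omega_1,\omega_2$ be real and let $\Omega=\operatorname{diag}(\omega_1,\omega_1,\omega_2)$. For a pair $(\psi_1,\psi_2)$, the letters $R,F,T$ refer to $\psi_1+\psi_2$. We set
$$e=\omega_1\psi_1''+\omega_2\psi_2'',\qquad k=\frac{T-(\Gamma-1)(e+\sigma F)}{\Gamma+1},$$
$$p=k+e+\sigma F=\frac{T-2k}{\Gamma-1},\qquad X=k-\kappa[\psi_1]-\kappa[\psi_2].\tag{3.2}$$
The pair is *admissible* at $\xi$ if $\psi_1''$, $\psi_2''$, $p$ and $X$ are positive there. The functions $k$ and $p$ will be the kinetic and potential energy densities.

We say that $U=(U_1,U_2)$, with values in $\mathbb C^2\times\mathbb C$, *represents* the pair if
$$|U_j|^2=\psi_j'',\qquad\operatorname{Im}\langle U_j,U_j'\rangle=F[\psi_j]',\qquad j=1,2.$$
Then $\kappa[\psi_j]=|\langle U_j,U_j'\rangle|^2/|U_j|^2$. Consequently
$$|U'|^2-\kappa[\psi_1]-\kappa[\psi_2]=|U_1|^2\,\big|[U_1]'\big|^2,\tag{3.3}$$
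where $\big|[U_1]'\big|$ is the speed of the point $[U_1]\in\mathbb{CP}^1$ in the Fubini–Study metric.

**Lemma 3.1.** *If $U$ represents the pair and $|U'|^2=k$, then*
$$\operatorname{Im}\langle U_j,(\mathcal LU)_j\rangle=0,\qquad\operatorname{Re}\langle U,\mathcal LU\rangle=\Gamma p,\qquad2\operatorname{Re}\langle U',\mathcal LU\rangle=p'.\tag{3.4}$$

*Proof.* The first identity is (3.1) for $\psi_j$. Without using $|U'|^2=k$, direct computation gives
$$\operatorname{Re}\langle U,\mathcal LU\rangle=T+\sigma F+e-|U'|^2,\qquad2\operatorname{Re}\langle U',\mathcal LU\rangle=(|U'|^2+e+\sigma F)'.\tag{3.5}$$
Now use (3.2). ∎

Fix from now on an exponent $\nu$ with $\mu<\nu<1$.

**Lemma 3.2.** *Let $A_0,\varepsilon>0$ and $B_0\in\mathbb R$. Put $\rho_0=(2-2\sigma)(1-2\sigma)A_0$ and $\bar\omega=-\sigma B_0/(2\rho_0)$. Suppose that $\omega_1+\omega_2=2\bar\omega$, that $\psi_j=\frac12A_0\xi^{2-2\sigma}+S^{-2\sigma}$, and that*
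$$\psi_1+\psi_2=A_0\xi^{2-2\sigma}+B_0\xi^{-2\sigma}+\varepsilon(\xi^{-\mu}+\xi^{-\nu})+S^{-2-2\sigma}.$$
*Then, with positive constants $c,c'$,*
$$X=c\,\xi^{-\nu}+O(\xi^{-2-2\sigma}),\qquad p=c'\xi^{-\mu}+O(\xi^{-\nu}).$$
*The implied constants depend only on the parameters and on finitely many bounds for the remainders.*

*Proof.* Modulo $O(\xi^{-2-2\sigma})$ we have $\kappa[\psi_j]=0$ and $e=\bar\omega\rho_0\xi^{-2\sigma}$. To the same accuracy,
$$e+\sigma F=\varepsilon\sigma\sum_{r=\mu,\nu}c_r\xi^{-r},\qquad T=\varepsilon\sum_{r=\mu,\nu}\big(\tfrac r2-\sigma\big)c_r\xi^{-r}.$$
Since $\Gamma\sigma=\mu/2$, this gives $(\Gamma+1)k=\frac12\varepsilon(\nu-\mu)c_\nu\xi^{-\nu}+O(\xi^{-2-2\sigma})$. The claims follow. ∎

### 3.2 Nonoscillatory tails

**Lemma 3.3.** *Let $a,g>0$ and $\omega\in\mathbb R$. For large $\xi$ the scalar equation*
$$Q''+\tfrac i2(\xi Q'+\sigma Q)+\omega Q=g|Q|^\alpha Q\tag{3.6}$$
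*has a solution $Q=\xi^{-\sigma+2i\omega}(a+S^{-\beta})$. It satisfies*
$$(\arg Q)'=2\omega\xi^{-1}-2ga^\alpha\xi^{-1-\beta}+S^{-3}.\tag{3.7}$$
*There is a function $\psi_Q$ with $\psi_Q''=|Q|^2$, $F[\psi_Q]'=\operatorname{Im}(\bar QQ')$ and*
$$\psi_Q=\frac{a^2\xi^{2-2\sigma}}{(2-2\sigma)(1-2\sigma)}-\frac{2\omega a^2}{\sigma}\xi^{-2\sigma}+\frac{2ga^{\alpha+2}}{\mu c_\mu}\xi^{-\mu}+S^{-2-2\sigma}.\tag{3.8}$$

*Proof.* Let $s=-\sigma+2i\omega$ and $Q=\xi^sm$. The equation becomes
$$m''+\big(\tfrac i2\xi+2s\xi^{-1}\big)m'=\mathcal R(m):=g\xi^{-\beta}|m|^\alpha m-s(s-1)\xi^{-2}m.$$
Define $m_0=a$, and define $m_{j+1}$ by
$$\tfrac i2\xi m_{j+1}'=\mathcal R(m_j)-m_j''-2s\xi^{-1}m_j',\qquad m_{j+1}(\infty)=a.$$
By induction $m_{j+1}-m_j=S^{-r}$, where $r=(j+1)\beta$. So $m_j$ solves the equation up to an error $S^{-r}$.

Take $r>2$. If $f=O(\xi^{-r})$, the equation $\rho''+(\frac i2\xi+2s\xi^{-1})\rho'=f$ is solved by
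$$\rho(\xi)=\int_\xi^\infty\Big(\int_\xi^\eta(\eta/\zeta)^{2s}e^{i(\eta^2-\zeta^2)/4}\,d\zeta\Big)f(\eta)\,d\eta.$$
One integration by parts shows that the inner integral is $O(1/\xi)$. Hence $\rho=O(\xi^{-r})$, and also $\rho'=O(\xi^{1-r})$. No nonzero solution of the homogeneous equation has this decay.

The Lipschitz constant of $\mathcal R$ near $m=a$ is $O(\xi^{-\beta})$. The contraction principle therefore gives, for large $\xi$, a unique solution $m=m_j+\rho$ with these bounds on $\rho$. By uniqueness it does not depend on $j$. The equation gives $\rho^{(l)}=O(\xi^{l-r})$. Since $r$ can be arbitrarily large, $m=a+S^{-\beta}$.

Let $F=-\int_\xi^\infty\operatorname{Im}(\bar QQ')$, which is $S^{-2\sigma}$, and set
$$\psi_Q=\frac{a^2\xi^{2-2\sigma}}{(2-2\sigma)(1-2\sigma)}+4\xi^{2-2\sigma}\int_\xi^\infty\eta^{2\sigma-3}F(\eta)\,d\eta.$$
Then $F[\psi_Q]=F$. Both $\psi_Q''$ and $|Q|^2$ solve (3.1) as an equation for $R$, and they have the same leading term. So they coincide, and $|Q|^2=a^2\xi^{-2\sigma}(1+S^{-2})$.

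Divide (3.6) by $Q$ and take the real part. This gives $\frac12\xi(\arg Q)'=\omega-g|Q|^\alpha+S^{-2}$, which is (3.7). It follows that
$$F=-\frac{\omega a^2}{\sigma}\xi^{-2\sigma}+\frac{2ga^{\alpha+2}}\mu\xi^{-\mu}+S^{-2-2\sigma},$$
and (3.8) follows. ∎

## 4 Proof of Lemma 2.2

In Sections 4.1–4.3 we construct a smooth even pair that is admissible on $\mathbb R$ and comes from Lemma 3.3 for large $|\xi|$. In Section 4.4 we obtain $U$ and $G_3$ from it. Let $\zeta$ be a smooth even cutoff, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$.

### 4.1 The momentum balance

We first find an even function with $T>2\kappa$. Let
$$\psi(\xi)=(\xi^2-1)(\xi^2+1)^{-\sigma},\qquad w=(1+\xi^2)^{-1}\in(0,1].$$
Differentiation gives
$$R=2w^\sigma P_1,\qquad F=\tfrac12w^\sigma(2\sigma w-1-\sigma),$$
$$F'=\sigma(1+\sigma)\xi w^{1+\sigma}(1-2w),\qquad-\tfrac12\xi F'-\sigma F=\tfrac\sigma2w^{1+\sigma}P_2,$$
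where
$$P_1=(1-\sigma)(1-2\sigma)-6\sigma^2w+4\sigma(1+\sigma)w^2,\qquad P_2=3+\sigma-2(1+\sigma)w.$$
Since $\sigma<1/4$, we have $P_1\ge\frac38-\frac94\sigma^3>\frac13$ and $P_2\ge3-\frac52w$. Also $2\sigma(1+\sigma)^2\le\frac{25}{32}$. Hence
$$R\big(-\tfrac12\xi F'-\sigma F\big)-2F'^2=\sigma w^{1+2\sigma}\big[P_1P_2-2\sigma(1+\sigma)^2(1-w)(1-2w)^2\big]\ge\tfrac\sigma6w^{1+2\sigma}.$$

Now put $\psi^0(\xi)=\ell^2\psi(\xi/\ell)$. For $\psi^0$, the quantity $-\frac12\xi F'-\sigma F-2F'^2/R$ is at least $c\ell^2\langle\xi/\ell\rangle^{-2-2\sigma}$. The remaining part of $T-2\kappa$ is
$$\tfrac12R''-\frac{R'^2}{2R}=O\big(\ell^{-2}\langle\xi/\ell\rangle^{-2-2\sigma}\big).$$
Fixing $\ell$ large, we obtain
$$T[\psi^0]-2\kappa[\psi^0]\ge c\langle\xi\rangle^{-2-2\sigma},\qquad\psi^0=A_0\xi^{2-2\sigma}+B_0\xi^{-2\sigma}+S^{-2-2\sigma},$$
with $A_0>0$. Define $\rho_0$ and $\bar\omega$ as in Lemma 3.2, and set
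$$\psi^1=\psi^0+\varepsilon(1-\zeta)\big(|\xi|^{-\mu}+|\xi|^{-\nu}\big).$$
The added term changes $\kappa$ by $O(\varepsilon\langle\xi\rangle^{-2-2\sigma})$. Its contribution to $T$ is $O(\varepsilon)$, and it is positive outside a bounded set independent of $\varepsilon$. We fix $\varepsilon>0$ so small that $(\psi^1)''>0$ and $T[\psi^1]>2\kappa[\psi^1]$ on $\mathbb R$.

### 4.2 The energy balance

Compute $k$ from $\psi^1$ by (3.2), using $e=\bar\omega R+\tilde e$ with $\tilde e$ free. Then $k$ is an affine function of $\tilde e$ with nonzero slope. At each $\xi$, the inequalities
$$\kappa[\psi^1]<k<\tfrac12T[\psi^1]\tag{4.1}$$
thus hold on a nonempty open interval of values of $\tilde e$. Apply Lemma 3.2 to the pair $(\frac12\psi^1,\frac12\psi^1)$. It shows that for large $|\xi|$ this interval contains all values with $|\tilde e|\le c|\xi|^{-\nu}$. A partition of unity gives an even $\tilde e_0\in C_0^\infty$ for which (4.1) holds everywhere.

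Let $\tilde\psi_0$ be even with $\tilde\psi_0''=\tilde e_0$. It is affine in $|\xi|$ for large $|\xi|$. Put $\tilde\psi=\zeta(\xi/L_0)\tilde\psi_0$. For large $L_0$, the difference $\tilde\psi''-\tilde e_0$ is $O(1/L_0)$ and is supported in $L_0\le|\xi|\le2L_0$. **Since $\nu<1$**, we can fix $L_0$ so that (4.1) holds with $\tilde e=\tilde\psi''$. This is where the Strauss exponent enters.

Next set
$$\omega_1=\bar\omega-\lambda,\quad\omega_2=\bar\omega+\lambda,\qquad\psi_1^{\rm in}=\tfrac12\big(\psi^1-\tilde\psi/\lambda\big),\quad\psi_2^{\rm in}=\tfrac12\big(\psi^1+\tilde\psi/\lambda\big).$$
For this pair $e=\bar\omega R+\tilde\psi''$, whatever $\lambda$ is. The sum $\kappa[\psi_1^{\rm in}]+\kappa[\psi_2^{\rm in}]$ equals $\kappa[\psi^1]$ outside the compact support of $\tilde\psi$. On that support it tends uniformly to $\kappa[\psi^1]$ as $\lambda\to\infty$. We fix $\lambda$ so large that the pair is admissible on $\mathbb R$.

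### 4.3 Attaching an exact tail

Choose $0<a_1<a_2$ and $a_3>0$ with $a_1^2+a_2^2=a_3^2=\rho_0/2$. Choose $g>0$ with
$$2g\sum_la_l^{\alpha+2}=\varepsilon\mu c_\mu.$$
Let $Q_1,Q_2,Q_3$ be given by Lemma 3.3, with amplitudes $a_1,a_2,a_3$ and frequencies $\omega_1,\omega_1,\omega_2$. Then $U^{\rm out}=(Q_1,Q_2,Q_3)$ solves (2.2) for the function
$$G_0(z)=\frac g\Gamma\sum_l|z_l|^{\alpha+2}.$$
It represents the pair $\psi_1^{\rm out}=\psi_{Q_1}+\psi_{Q_2}$, $\psi_2^{\rm out}=\psi_{Q_3}$. By (3.8),
$$\psi_1^{\rm out}+\psi_2^{\rm out}=A_0\xi^{2-2\sigma}+B_0\xi^{-2\sigma}+\varepsilon\xi^{-\mu}+S^{-2-2\sigma}.$$

The second identity in (3.5) gives $G_0(U^{\rm out})=|(U^{\rm out})'|^2+e+\sigma F$, because both sides vanish at infinity. The first identity then gives
$$|(U^{\rm out})'|^2=k^{\rm out},\qquad G_0(U^{\rm out})=p^{\rm out}.$$
By (3.7), the argument of $Q_2/Q_1$ is strictly monotone for large $\xi$, with derivative of exact order $\xi^{-1-\beta}$. So (3.3) yields
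$$X^{\rm out}\ge c\,\xi^{-2-2\sigma-2\beta},\qquad p^{\rm out}\ge c\,\xi^{-\mu}.\tag{4.2}$$

Let $\chi(z)=\exp(-2z/(1-z))$ for $0\le z<1$, and $\chi(z)=0$ for $z\ge1$. This function is smooth, nonincreasing and convex, and $|\chi^{(l)}|\le C_l\chi^{1/2}$. For $L'>2L$ and $\xi\ge0$ define
$$f=\varepsilon\chi(\xi/L')\xi^{-\nu},\qquad\psi_j=\zeta(\xi/L)\psi_j^{\rm in}+\big(1-\zeta(\xi/L)\big)\big(\psi_j^{\rm out}+\tfrac12f\big),$$
and extend $\psi_j$ evenly. We claim that this pair is admissible if first $L$ and then $L'$ are large.

*The interval $[0,2L]$.* Take first $L'=\infty$, so that $\chi=1$. The pair satisfies the hypotheses of Lemma 3.2 uniformly in $L$. Thus it is admissible on $[L,2L]$ for large $L$. On $[0,L]$ it is the pair of Section 4.2. Admissibility on a compact interval is an open condition in $C^4$, so it persists for large finite $L'$.

*The interval $[2L,\infty)$.* Put $\mathcal D=\xi\partial_\xi$. The change in $-\frac12\xi F'-\Gamma\sigma F$ caused by $f$ is $\frac18(\mathcal D+\mu)(\mathcal D-2+2\sigma)f$. The changes in $R''$, $e$ and $\kappa[\psi_j]$ are $O(\xi^{-2}\sum_{l\le4}|\mathcal D^lf|)$. Therefore, uniformly in $L'$,
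$$(\Gamma+1)(X-X^{\rm out})=\tfrac18(\mathcal D+\mu)(\mathcal D-2+2\sigma)f+O\big(\xi^{-2-\nu}\chi^{1/2}\big).$$
Let $r_1=\nu-\mu>0$, $r_2=\nu+2-2\sigma>1$ and $z=\xi/L'$. The main term equals
$$\tfrac\varepsilon8\xi^{-\nu}\big[z^2\chi''-(r_1+r_2-1)z\chi'+r_1r_2\chi\big]\ge\tfrac\varepsilon8r_1r_2\,\xi^{-\nu}\chi.$$
By Young's inequality, $X\ge X^{\rm out}-C\xi^{-4-\nu}$. Also $p=p^{\rm out}+O(\xi^{-\nu})$ and $\psi_j''=\frac12\rho_0\xi^{-2\sigma}+O(\xi^{-2-2\sigma})$. Since $2\sigma+2\beta=\mu+\beta<2$, (4.2) shows that the pair is admissible on $[2L,\infty)$ for large $L$. This proves the claim.

For $\xi\ge L'$ the pair equals $(\psi_1^{\rm out},\psi_2^{\rm out})$.

### 4.4 The profile and the nonlinearity

For large negative $\xi$ put $U^{\rm out}(\xi)=(Q_1,-Q_2,Q_3)(-\xi)$. This also solves (2.2) for $G_0$.

*A curve in $\mathbb{CP}^1$.* In the coordinate $z_2/z_1$, the two tails $[U_1^{\rm out}]$ tend to the distinct points $\pm a_2/a_1$. They have finite length and strictly monotone argument. So for some $\xi_0$ independent of $L$ and $L'$, their portions $|\xi|\ge\xi_0$ are disjoint embedded arcs. Join them to form one embedded arc, smooth except possibly at its two limit points. Let $l_0$ be its length.

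By Lemma 3.2, $X/\psi_1''\ge c\,\xi^{2\sigma-\nu}$ for large $\xi\le L$, with $c$ independent of $L$. We may therefore assume that $L>\xi_0$ and
$$l:=\int_{-L'}^{L'}(X/\psi_1'')^{1/2}\,d\xi>l_0.$$
Replace a short piece of the joining arc by an oscillating graph over it. This keeps the arc embedded, and it increases the length continuously and without bound. So we can make the length between $[U_1^{\rm out}(-L')]$ and $[U_1^{\rm out}(L')]$ equal to $l$.

Parametrize the arc with speed $(X/\psi_1'')^{1/2}$, starting from $[U_1^{\rm out}(-L')]$ at $\xi=-L'$. By (3.3), this smooth curve agrees with $[U_1^{\rm out}]$ for $|\xi|\ge L'$. Let $\Theta$ be a unit lift of it to $\mathbb C^2$ with $\langle\Theta,\Theta'\rangle=0$.

*The profile.* Set
$$U_1=(\psi_1'')^{1/2}e^{i\theta_1}\Theta,\qquad U_2=(\psi_2'')^{1/2}e^{i\theta_2},\qquad\theta_j'=F[\psi_j]'/\psi_j''.$$
Then $U$ represents the pair, and $|U'|^2=k$ by (3.3). So (3.4) holds. On each of the two tails $|\xi|\ge L'$, the functions $U_1,U_2$ agree with $U_1^{\rm out},U_2^{\rm out}$ up to constant phases. This proves (2.3).

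*The nonlinearity.* Let $\mathcal Y\cong\mathbb{CP}^1\times\mathbb R^+$ be the quotient of $(\mathbb C^2\setminus\{0\})\times(\mathbb C\setminus\{0\})$ by positive dilations and by phase rotations of each factor. The projection of $U$ to $\mathcal Y$ is an embedded curve. Its closure is a compact arc with two further endpoints.

We seek $G_3=|z|^{2\Gamma}\mathfrak g$, with $\mathfrak g$ a function on $\mathcal Y$, such that
$$G_3(U)=p,\qquad dG_3(U)=2\operatorname{Re}\langle\mathcal LU,\cdot\rangle.\tag{4.3}$$
This prescribes the value $p|U|^{-2\Gamma}>0$ of $\mathfrak g$ along the curve, and it prescribes the covector
$$d\mathfrak g=2|U|^{-2\Gamma}\operatorname{Re}\big\langle\mathcal LU-\Gamma p|U|^{-2}U,\ \cdot\ \big\rangle.$$
By the first two identities in (3.4), this covector annihilates $(iU_1,0)$, $(0,iU_2)$ and $U$. It therefore descends to $\mathcal Y$. By the third identity, its value on $U'$ is $(p|U|^{-2\Gamma})'$. The prescribed value and differential are thus compatible.

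In a tubular neighbourhood of the part $|\xi|<L'+2$ of the curve, realize them by a function that is affine in the normal variables. It is positive if the neighbourhood is thin. Near the closure of the part $|\xi|>L'+1$, use $G_0/|z|^{2\Gamma}$. This function is smooth there, because no coordinate of $z$ vanishes, and it satisfies (4.3). Away from the arc use the constant $1$.

Glue these functions with a partition of unity, such that each is used on the curve only where it satisfies (4.3). Then (4.3) is preserved. The result is smooth, positive, and equal to $1$ outside a compact subset of $\mathcal Y$.

Hence $G_3$ extends to a smooth function on $\mathbb C^3\setminus\{0\}$. It is positive, homogeneous of degree $\alpha+2>4$, and invariant under both phase rotations. So it is defocusing and invariant under $e^{i\tau\Omega}$. The second identity in (4.3) is (2.2). ∎

## 5 Proof of Theorems 1.4 and 1.5

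### 5.1 A pseudoconformal inequality

Let $\phi$, $h$, $D=\partial_x+h$, $\mathfrak b$, $a$ and $\theta$ be as in Appendix A. Put
$$b=\int_0^xa,\qquad J=a+2itD,\qquad\Pi=\operatorname{Im}\int\langle au,u'\rangle.$$
Then $\partial_t\int\langle u,bu\rangle=2\Pi$.

Mollify $u$ in time. The mollified function $u_\delta$ is smooth in $t$ with values in $H^1_{A,B}\cap L^2_1$. The equation shows that it lies in $D[H]$, with $Hu_\delta\in L^2_1$. Since $a(0)=0$,
$$\partial_t\Pi(u_\delta)=\operatorname{Re}\int\langle Hu_\delta+N(u)_\delta,\ 2au_\delta'+a'u_\delta\rangle.$$
As $\delta\to0$, the nonlinear term tends to
$$\sum_j\int\big(a_j\partial_xG_j(u_j)+\Gamma a_j'G_j(u_j)\big)=\frac\alpha2\sum_j\int a_j'G_j(u_j)\ge\frac\alpha2\mathcal G,\qquad\mathcal G:=\int G(u).$$
By Lemma A.1, in the sense of distributions,
$$\Pi'\ge2\|Du\|^2+\theta\,\mathfrak b(u(t,0))+\tfrac\alpha2\mathcal G.$$

Since $(a^2-2b)'=2a(a'-1)$ is integrable, there is a constant $C_*$ with $a^2-2b\le C_*$. Define
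$$P=2\int\langle u,bu\rangle-4t\Pi+4t^2\mathcal E+(C_*+1)\|u\|^2.$$
By (A.1) and the two derivatives just computed, for $t>0$,
$$P\ge\|u\|^2+\|Ju\|^2+4t^2(\mathfrak b+\mathcal G),\qquad P'\le4t\big[(2-\theta)\mathfrak b+(2-\tfrac\alpha2)\mathcal G\big].\tag{5.1}$$
We also use the identities
$$Ju=2it\,\phi e^{ib/2t}\,\partial_x\big(e^{-ib/2t}\phi^{-1}u\big),\qquad x+2it\partial_x=J+(x-a)-2ith.\tag{5.2}$$

### 5.2 Proof of Theorem 1.4

Take $\theta=1$, and let $Y=1+\|Ju\|$. By (5.1),
$$(P/t)'\le-t^{-2}\|Ju\|^2-2(\alpha-2)\mathcal G.$$
Hence, for $t\ge1$,
$$Y^2+t^2\mathcal G\le Ct,\qquad\epsilon(t):=\int_t^\infty(\tau^{-2}Y^2+\mathcal G)\,d\tau\to0\quad\text{as }t\to\infty.$$
By (5.2), $\|v\|_{L^\infty}^2\le CY\le Ct^{1/2}$. Also $\|\partial_yv\|_{L^2(\delta,\infty)}\le C_\delta Y$ for each $\delta>0$, since $th(ty)$ is bounded for $y\ge\delta$.

*Local convergence.* Let $\zeta\in C_0^\infty(0,\infty)$ be real, and let $t\ge s\ge1$. By (1.4) and gauge invariance,
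$$\partial_t\|\zeta(v(t)-v(s))\|^2\le Ct^{-2}Y(t)\big(Y(t)+Y(s)\big)+C\int\zeta^2\big(|V(ty)|\,|v(t)|+t^{-\alpha/2}|v(t)|^{\alpha+1}\big)|v(s)|\,dy.$$
Integrate over $t>s$.

- The first term gives $O(\epsilon(s)^{1/2})$.
- The potential term is $O(t^{-7/2})$ before integration, since $V\in L^1_3$.
- For the last term use Hölder's inequality for the measure $t^{-\alpha/2}dt\,dy$. It gives $C\epsilon(s)^{\frac{\alpha+1}{\alpha+2}}(s\mathcal G(s))^{\frac1{\alpha+2}}$.

All three contributions tend to zero as $s\to\infty$. So $\zeta v(t)$ converges in $L^2$.

*No loss of mass.* The bound $\|xu\|\le Ct$ says that $\|yv\|\le C$. It remains to exclude concentration at $y=0$. For a bounded Lipschitz function $\zeta$,
$$\partial_t\|\zeta v\|^2=-\frac2{t^2}\int(\zeta\zeta')(x/t)\operatorname{Re}\langle u,Ju+(x-a)u\rangle\,dx.$$
Thus $|\partial_t\|\zeta v\||\le C\|\zeta'\|_{L^\infty}t^{-2}Y$. Choose $\zeta=(1-y\sqrt s/\eta)_+$ with $\eta>0$. Then $\|\zeta v(s)\|^2\le C\eta$, and
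$$\sup_{t\ge s}\|\zeta v(t)\|\le C\eta^{1/2}+C\eta^{-1}\epsilon(s)^{1/2}.$$
This is as small as we please if $\eta$ is small and then $s$ is large. Hence $v(t)$ converges in $L^2(\mathbb R^+)$. ∎

### 5.3 Proof of Theorem 1.5

Take $\theta=2$. Put $K=P-4t^2\mathcal G$ and $\gamma=2-\alpha/2$. We first claim that
$$\|\partial_yv\|^2+t^2|\Lambda|\,|u(t,0)|^2\le CK.\tag{5.3}$$
If $V=0$ and $\Lambda=0$, this follows at once from (5.1) and (5.2). In the generic case $\mathfrak b$ is positive definite, so $t^2|u(t,0)|^2\le CK$. By (5.2),
$$|u(t,x)|\le C\big(|u(t,0)|+\sqrt x\,\|Ju\|/t\big).$$
Hence $t^2\|hu\|^2\le CK$, and (5.3) follows from (5.2).

It suffices to show that $K$ is bounded for $t\ge1$. Then $v(t)$ is bounded in $H^1$ and converges in $L^2$ by Theorem 1.4, which gives all the assertions. If $\alpha\ge4$, then $P'\le0$ and we are done.

Let $\alpha<4$. Then (5.1) gives $(t^{-\gamma}P)'\le-\gamma t^{-\gamma-1}K$. With $Z=t^{-\gamma}K$ we obtain
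$$\mathcal G\le Ct^{-\alpha/2},\qquad\int_1^\infty Z\,\frac{dt}t<\infty.$$
By the Gagliardo–Nirenberg inequality and (5.3), $\|u\|_{L^\infty}^{\alpha+4}\le C\mathcal G\,t^{-2}K\le Ct^{-\alpha}Z$. The hypothesis $\alpha\ge\alpha_S$ means $\alpha^2\ge\alpha+4$. So
$$\|u\|_{L^\infty}^\alpha\le Ct^{-1}Z^{\alpha/(\alpha+4)}.\tag{5.4}$$

Since $\int G(v)\,dy=t^{\alpha/2}\mathcal G$, (5.1) also gives $K'\le-4t^\gamma\partial_t\int G(v)\,dy$. As $N(\mathcal K)\subset\mathcal K$, we may use $N(v)$ as a test function in the weak form of (1.4). The potential term drops out by the gauge invariance of each block. We get
$$\Big|\partial_t\int G(v)\,dy\Big|=2\Big|\operatorname{Im}\Big(t^{-2}\int\langle\partial_yN(v),\partial_yv\rangle+t^{-1}\langle N(v),\Lambda v\rangle\big|_{y=0}\Big)\Big|\le Ct^{-2}\|v\|_{L^\infty}^\alpha K.$$
Thus $K'\le C\|u\|_{L^\infty}^\alpha K$. By (5.4),
$$tZ'\le\big(-\gamma+CZ^{\alpha/(\alpha+4)}\big)Z.$$
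Since $\liminf_{t\to\infty}Z=0$, this forces $Z=O(t^{-\gamma/2})$. Then (5.4) is integrable in time, and $K$ is bounded by Gronwall's inequality. ∎

## A Appendix. The linear equation on the half-line

Let Assumption 1.3 hold. All the weights below are scalar on each block, and we omit the block index.

The zero energy Jost solution satisfies $\phi(x)=1+\int_x^\infty(y-x)V\phi\,dy$. Since $V\ge0$, it is bounded, nonincreasing and at least $1$. Put $h=-\phi'/\phi$ and $D=\partial_x+h$. Then $V=h^2-h'$ and $0\le h\le C\int_x^\infty V$. In particular $h=O(\langle x\rangle^{-3})$ and $x^2h\in L^1$. Integration by parts gives
$$q(f)=\|Df\|^2+\mathfrak b(f(0)),\qquad\mathfrak b(c):=\langle c,(\Lambda+h(0))c\rangle.\tag{A.1}$$
Test $H\ge0$ with slowly cut off copies of $\phi\,\phi(0)^{-1}c$. This shows that $\mathfrak b\ge0$ on $\mathcal K$.

The functions $\phi\,\phi(0)^{-1}c$ are all the bounded zero energy solutions. So $H$ is generic if and only if $\mathfrak b$ is positive definite on $\mathcal K$. On a block with $V\not\equiv0$ we have $h(0)>0$. This proves the assertion on genericity in Section 1.1.3.

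**Lemma A.1.** *There is a weight $a$, with $a(0)=0$, $1\le a'\le C$ and $\int\langle x\rangle(a'-1)<\infty$, such that*
$$\mathcal Q_a(f):=\operatorname{Re}\int\langle Hf,2af'+a'f\rangle\ge2\|Df\|^2+\theta\,\mathfrak b(f(0))$$
*holds with $\theta=1$ for all $f\in D[H]$ with $xf,\,xHf\in L^2$. Under the hypotheses of Theorem 1.5 there is such a weight with $\theta=2$.*

*Proof.* Work first on one block. Let $\psi>0$ solve $\psi''=V\psi$, and put $\tilde h=-\psi'/\psi$ and $g=f'+\tilde hf$. Then $Hf=-g'+\tilde hg$. Suppose that $a'-2\tilde ha$ is a constant $c$. Then $2af'+a'f=2ag+cf$, and integration by parts gives
$$\mathcal Q_a(f)=2\int a'|g|^2+a(0)|g(0)|^2+c\operatorname{Re}\langle g(0),f(0)\rangle.\tag{A.2}$$

Choose $\psi=\phi$ and $a_0=\phi^{-2}\int_0^x\phi^2$. Then $a_0\le Cx$ and $a_0'=1+2ha_0$, so $a_0$ has the stated properties. Sum (A.2) over the blocks and use $\operatorname{Re}\langle f'(0),f(0)\rangle=\langle f(0),\Lambda f(0)\rangle$. This gives the inequality with $\theta=1$. If $V=0$ and $\Lambda=0$, then $\mathfrak b=0$, and it also holds with $\theta=2$.

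Suppose now that $H$ is generic and $\Lambda\ge0$. Let $\psi''=V\psi$ with $\psi(0)=1$ and $\psi'(0)=\ell>0$. Then $\psi\ge1+\ell x$, and $\psi'$ is positive and bounded. Put
$$a_1=\frac{\phi(0)^2\phi^{-2}-\psi^{-2}}{2(h(0)+\ell)}.$$
Then $a_1(0)=0$ and $0\le a_1'\le C\langle x\rangle^{-3}$. Both terms of $a_1$ are nondecreasing, and (A.2) applies to each with $c=0$. Hence, on each block,
$$\mathcal Q_{a_1}(f)\ge\frac{|f'+hf|^2-|f'-\ell f|^2}{2(h+\ell)}\bigg|_{x=0}=\operatorname{Re}\langle f'(0),f(0)\rangle+\frac{h(0)-\ell}2|f(0)|^2.$$
The sum over the blocks is at least $\frac12\mathfrak b(f(0))-\frac\ell2|f(0)|^2$. For small $\ell$ this is at least $\frac14\mathfrak b(f(0))$. Take $a=a_0+4a_1$. ∎

## References

[1] Aktosun T., and Weder R., *Direct and Inverse Scattering for the Matrix Schrödinger Equation*, Springer, 2021.

[2] Banica V., and Visciglia N., Scattering for NLS with a delta potential, J. Differential Equations **260** (2016).

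[3] Burq N., Georgiev V., Tzvetkov N., and Visciglia N., $H^1$ scattering for mass-subcritical NLS with short-range nonlinearity and initial data in $\Sigma$, arXiv:2111.07802.

[4] Cazenave T., *Semilinear Schrödinger Equations*, Amer. Math. Soc., 2003.

[5] Cazenave T., and Weissler F. B., Rapidly decaying solutions of the nonlinear Schrödinger equation, Comm. Math. Phys. **147** (1992) 75–100.

[6] Chen G., and Pusateri F., On the 1d cubic NLS with a non-generic potential, arXiv:2205.01487.

[7] Cuccagna S., Georgiev V., and Visciglia N., Decay and scattering of small solutions of pure power NLS in $\mathbb R$ with $p>3$ and with a potential, Comm. Pure Appl. Math. **67** (2014) 957–981.

[8] Ginibre J., and Velo G., On a class of nonlinear Schrödinger equations. II, J. Funct. Anal. **32** (1979) 33–71.

[9] Hamano M., Ikeda M., Inui T., and Shimizu I., Global dynamics below a threshold for the nonlinear Schrödinger equations with the Kirchhoff boundary and the repulsive Dirac delta boundary on a star graph, arXiv:2212.06411.

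[10] Hong Y., Scattering for a nonlinear Schrödinger equation with a potential, arXiv:1403.3944.

[11] Kowalczyk M., Martel Y., and Muñoz C., Soliton dynamics for the 1D NLKG equation with symmetry and in the absence of internal modes, J. Eur. Math. Soc. **24** (2022).

[12] Lafontaine D., Scattering for NLS with a potential on the line, arXiv:1609.01993.

[13] Lafontaine D., Scattering for NLS with a sum of two repulsive potentials, Ann. Inst. Fourier **70** (2020) 1847–1869.

[14] Merle F., Construction of solutions with exactly $k$ blow-up points for the Schrödinger equation with critical nonlinearity, Comm. Math. Phys. **129** (1990) 223–240.

[15] Naumkin I., and Weder R., The matrix nonlinear Schrödinger equation with a potential, arXiv preprint (September 2022).

[16] Polneau N., Long time behavior of small solutions of NLS with non-generic potentials in one dimension, arXiv:2607.01509.

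[17] Tao T., Finite time blowup for a supercritical defocusing nonlinear Schrödinger system, Anal. PDE **11** (2018) 383–438.

[18] Tsutsumi Y., Scattering problem for nonlinear Schrödinger equations, Ann. Inst. H. Poincaré Phys. Théor. **43** (1985) 321–347.

[19] Tsutsumi Y., and Yajima K., The asymptotic behavior of nonlinear Schrödinger equations, Bull. Amer. Math. Soc. **11** (1984) 186–188.

[20] Weder R., $L^p$–$L^{p'}$ estimates for the Schrödinger equation on the line and inverse scattering for the nonlinear Schrödinger equation with a potential, J. Funct. Anal. **170** (2000) 37–68.
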